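\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Zero Lie products and cyclic amenability]{Zero Lie product determined Banach algebras and cyclic amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Banach algebra $A$ is called zero Lie product determined if the only continuous bilinear functionals on $A$ that vanish on commuting pairs are the maps $(a,b)\mapsto\omega(ab-ba)$ with $\omega\in A^*$. Alaminos, Bre\v sar, Extremera, and Villena showed that this holds when $A$ is weakly amenable and has property $\mathbb{B}$ and a bounded approximate identity. We prove it in each of the following cases: (i) $A$ is cyclically amenable, essential, and has property $\mathbb{B}$; (ii) $A$ is cyclically amenable and is generated by two arbitrary elements together with any family of idempotents and bounded groups; (iii) $A$ is amenable and finitely generated. In contrast, we construct a weakly amenable unital Banach algebra with three generators that is not zero Lie product determined. We also solve two problems left open by those authors, on the free semigroup with two generators and on Jordan derivations of group algebras.
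\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex Banach algebra, with Lie product $[a,b]=ab-ba$ and Jordan product $a\circ b=ab+ba$. We study the continuous bilinear functionals $\varphi\colon A\times A\to\mathbb{C}$ such that
\begin{equation}\label{L}
a,b\in A,\ [a,b]=0\ \Longrightarrow\ \varphi(a,b)=0.
\end{equation}
Following \cite{ABEV1}, we call $A$ \emph{zero Lie product determined} if each of them can be written as
\begin{equation}\label{Lform}
\varphi(a,b)=\omega([a,b])\quad(a,b\in A)
\end{equation}
with $\omega\in A^*$. Similarly, $A$ is \emph{two-sided zero product determined} if each continuous bilinear functional such that
\begin{equation}\label{Z}
a,b\in A,\ ab=ba=0\ \Longrightarrow\ \varphi(a,b)=0
\end{equation}
can be written as $\varphi(a,b)=\tau_1(ab)+\tau_2(ba)$ with $\tau_1,\tau_2\in A^*$.

Alaminos, Bre\v sar, Extremera, and Villena \cite[Theorem~2.7 and Corollary~2.8]{ABEV2} derived both properties from three hypotheses: weak amenability, property $\mathbb{B}$, and the existence of a bounded approximate identity. Their theorem is presented in \cite[Chapter~6]{Book}, supplied with norm estimates in \cite[Theorem~2.1]{BGV}, and applied to operator algebras in \cite{LPS}; see \cite{BB} for the algebraic theory. The later Banach algebra versions known to us retain all three hypotheses.

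Our main result (Theorem~\ref{main}) improves on each of them for the Lie property. The approximate identity is removed, weak amenability is relaxed to cyclic amenability, and property $\mathbb{B}$ is replaced by a condition on generators, two of which may be completely arbitrary. In particular, every weakly amenable Banach algebra with property $\mathbb{B}$ is zero Lie product determined. So is every cyclically amenable Banach algebra with two generators, which answers \cite[Question~3.5]{ABEV2}. The proof is given in Section~\ref{s3} and rests on the cocycle computations of Section~\ref{s2}. In Section~\ref{s3} we also extend the two-sided theorem to self-induced algebras. In Section~\ref{s4} we show that continuous Jordan derivations into Banach bimodules are derivations for $L^1(G)$, where $G$ is any locally compact group, and for finitely generated amenable Banach algebras. The first of these results solves the problem recorded in \cite[Remark~3.3]{ABEV2}. Lastly, Section~\ref{s5} shows that weak amenability alone does not imply the Lie property, and that the number two in the main result is optimal even for weakly amenable unital algebras.

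\section{Skew-symmetric cocycles}\label{s2}

We write $A^\sharp=A\oplus\mathbb{C}\mathbf{1}$ for the unitization of $A$, formed even when $A$ has an identity. A set \emph{generates} a Banach algebra if it lies in no proper closed subalgebra. For a Banach $A$-bimodule $M$, $a\in A$, and $m\in M$, put $[a,m]=a\cdot m-m\cdot a$ and $a\circ m=a\cdot m+m\cdot a$. The actions on $A^*$ are $(a\cdot\tau)(c)=\tau(ca)$ and $(\tau\cdot a)(c)=\tau(ac)$. A \emph{Jordan derivation} is a linear map $\delta\colon A\to M$ with $\delta(a\circ b)=a\circ\delta(b)+b\circ\delta(a)$. Since $2aba=(a\circ b)\circ a-a^2\circ b$, such a map satisfies
\begin{equation}\label{triple}
\delta(aba)=\delta(a)\cdot ba+a\cdot\delta(b)\cdot a+ab\cdot\delta(a).
\end{equation}

By a \emph{skew cocycle} we mean a continuous skew-symmetric bilinear map $f\colon A\times A\to M$ satisfying the Hochschild identity
\begin{equation}\label{coc}
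f(ab,c)-f(a,bc)=a\cdot f(b,c)-f(a,b)\cdot c\quad(a,b,c\in A).
\end{equation}
We set $N(f)=\{r\in A: f(r,A)=\{0\}\}$. For any continuous linear map $\delta\colon A\to M$, the map
\begin{equation}\label{defect}
f(a,b)=\delta(ab)-\delta(a)\cdot b-a\cdot\delta(b)
\end{equation}
satisfies \eqref{coc}, and it is skew-symmetric exactly when $\delta$ is a Jordan derivation. Computations with \eqref{defect}, including the identity \eqref{f4} below, go back to Herstein \cite{H}.

\begin{lemma}\label{lid}
Let $f\colon A\times A\to M$ be a skew cocycle. For all $a,b,c\in A$,
\begin{gather}
2f(ab,c)=a\circ f(b,c)+b\circ f(a,c)+[c,f(a,b)],\label{f1}\\
f(a\circ b,c)=a\circ f(b,c)+b\circ f(a,c),\qquad f([a,b],c)=[c,f(a,b)],\label{f2}\\
f(a,ab)=f(a,b)\cdot a,\qquad f(a,ba)=a\cdot f(a,b),\label{f3}\\
[a,b]\cdot f(a,c)+[a,c]\cdot f(a,b)=0.\label{f4}
\end{gather}
Moreover, $N(f)$ is a closed subalgebra with $[N(f),A]\subseteq N(f)$, and
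\begin{equation}\label{f5}
f(ra,b)=r\cdot f(a,b)=f(a,b)\cdot r\quad(r\in N(f),\ a,b\in A).
\end{equation}
\end{lemma}

\begin{proof}
By skew-symmetry, \eqref{coc} and its cyclic permutations read
\begin{align*}
f(ab,c)+f(bc,a)&=a\cdot f(b,c)-f(a,b)\cdot c,\\
f(bc,a)+f(ca,b)&=b\cdot f(c,a)-f(b,c)\cdot a,\\
f(ca,b)+f(ab,c)&=c\cdot f(a,b)-f(c,a)\cdot b.
\end{align*}
Subtracting the second line from the sum of the other two gives \eqref{f1}. Its symmetric and skew-symmetric parts in $a,b$ give \eqref{f2}. Applying \eqref{f1} to the triples $(a,b,a)$ and $(b,a,a)$ gives \eqref{f3}.

Put $m=f(a,b)$. By \eqref{f2}, $f(\,\cdot\,,a)$ is a Jordan derivation, so \eqref{triple} yields $f(bab,a)=-m\cdot ab-ba\cdot m$. The first line above with $c=ab$, together with \eqref{f3}, yields $f(bab,a)=-ab\cdot m-m\cdot ab$. Hence $[a,b]\cdot f(a,b)=0$, and linearizing in $b$ we get \eqref{f4}.

The closed subspace $N(f)$ is a subalgebra by \eqref{f1} and a Lie ideal by \eqref{f2}. For $r\in N(f)$ we have $[r,f(a,b)]=f([a,b],r)=0$, and \eqref{f5} now follows from \eqref{f1}.
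\end{proof}

Let $A^{(0)}=A$, and let $A^{(n+1)}$ be the linear span of the commutators of elements of $A^{(n)}$. We denote by $\mathcal{K}(A)$ the closed ideal generated by $A^{(4)}$. The next lemma is a variant of Bre\v sar's theorem \cite{Br} that a Jordan derivation is a derivation on an ideal generated by higher commutators. We prove it in the form we need.

\begin{lemma}\label{lK}
Let $f\colon A\times A\to M$ be a skew cocycle. Then $\mathcal{K}(A)\subseteq N(f)$ and $\mathcal{K}(A)\cdot f(A,A)=\{0\}$.
\end{lemma}

\begin{proof}
Let $k_1,k_2,k_3$ be commutators, and put
\[
\alpha_1=f([k_2,k_3],k_1),\quad\alpha_2=f([k_3,k_1],k_2),\quad\alpha_3=f([k_1,k_2],k_3).
\]
By \eqref{f2} there is $m\in M$ with $f(k_3,c)=[c,m]$ for all $c\in A$, and then
\[
\alpha_1=-[k_1,[k_2,m]],\quad\alpha_2=[k_2,[k_1,m]],\quad\alpha_3=-[[k_1,k_2],m].
\]
Thus $\alpha_3=\alpha_1+\alpha_2$. By symmetry, each $\alpha_i$ is the sum of the other two, so all three vanish. Therefore $f(A^{(2)},A^{(1)})=\{0\}$, and \eqref{f2} gives $A^{(3)}\subseteq N(f)$.

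We finish with Herstein's argument for subalgebras that are Lie ideals. Let $r,s\in N(f)$ and $a,b\in A^\sharp$. Then $[r,s]a=[r,sa]-s[r,a]$ lies in $N(f)$, and hence so does $b[r,s]a=[b,[r,s]a]+[r,s]ab$. It follows that $\mathcal{K}(A)\subseteq N(f)$. The last assertion is \eqref{coc} with $a\in\mathcal{K}(A)$.
\end{proof}

The following lemma is what permits two arbitrary generators.

\begin{lemma}\label{l2gen}
Let $A$ be a unital Banach algebra, and let $f\colon A\times A\to A^*$ be a skew cocycle such that $f(a,b)(c)$ is an alternating function of $a,b,c$. If $A$ is generated by $N(f)$ and two elements $x,y$, then $f=0$.
\end{lemma}

\begin{proof}
Write $N=N(f)$, $\tau=f(x,y)$, and $k=[x,y]$. Taking $a=b=\mathbf{1}$ in \eqref{f1} shows that $\mathbf{1}\in N$. A word will mean a word in $x,y$, possibly empty. For $i,j\ge0$ we have
\begin{equation}\label{word}
f(x,y^jx^i)=\sum_{s=0}^{j-1}x^iy^s\cdot\tau\cdot y^{j-1-s}.
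\end{equation}
Indeed, for $i=0$ this follows by induction from $2f(x,y^{j+1})=y\circ f(x,y^j)+y^j\circ\tau$, and \eqref{f3} then gives the general case.

We first claim that
\begin{equation}\label{claim1}
kw\cdot\tau=0\quad\text{for every word }w.
\end{equation}
For the empty word, use \eqref{f4}. Let $w$ have length $n\ge1$, and assume the claim for shorter words. Then $w\cdot\tau$ does not change when two adjacent letters of $w$ are interchanged, so we may suppose that $w=x^iy^j$ with $i+j=n$. Put $c=y^{j+1}x^i$. By \eqref{word} and the induction hypothesis,
\begin{align*}
k\cdot f(x,c)&=\sum_{s=0}^{j}kx^iy^s\cdot\tau\cdot y^{j-s}=kw\cdot\tau,\\
[x,c]\cdot\tau&=\sum_{s=0}^{j}y^{j-s}ky^sx^i\cdot\tau=ky^jx^i\cdot\tau=kw\cdot\tau.
\end{align*}
The left-hand sides add up to zero by \eqref{f4}, which proves \eqref{claim1}. Consequently, for $a\in A$, the number $\tau(aw)$ does not depend on the order of the letters of $w$.

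Next we claim that
\begin{equation}\label{claim2}
[r,w]\cdot\tau=0\quad\text{for every }r\in N\text{ and every word }w.
\end{equation}
By \eqref{f3}, $x\cdot\tau=f(x,yx)$ and $y\cdot\tau=f(xy,y)$. Hence, for $z\in\{x,y\}$, \eqref{f5} gives $rz\cdot\tau=z\cdot\tau\cdot r=zr\cdot\tau$. This is the claim for words of length one. If $w=zv$, then $r'=[r,z]\in N$ and
\[
[r,w]=[r',v]+v[r,z]+z[r,v],
\]
so \eqref{claim2} follows by induction on the length. For words $v,w$ we now have $vrw\cdot\tau=vwr\cdot\tau=rvw\cdot\tau$, and evaluation at $\mathbf{1}$ gives $\tau(vrw)=\tau(rvw)$.

Let $r\in N$ and $w=y^jx^i$. Using the alternating property, \eqref{f5}, \eqref{word}, and the consequences of the two claims, we obtain
\[
-\tau(rw)=f(x,rw)(y)=f(x,w)(ry)=\sum_{s=0}^{j-1}\tau(y^{j-1-s}ryx^iy^s)=j\tau(rw).
\]
Thus $\tau(rw)=0$ for these words, and hence for all words. The linear span of the products $rw$ contains $N$, $x$, and $y$. It is a subalgebra, because $wr=rw+[w,r]$ and $[w,r]\in N$. So it is dense, and $\tau=0$.

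We have shown that $f$ vanishes on pairs of elements of $N\cup\{x,y\}$. By \eqref{f1}, skew-symmetry, and induction on the total number of factors, $f$ vanishes on pairs of products of such elements. Hence $f=0$.
\end{proof}

\section{Cyclic amenability and property $\mathbb{B}$}\label{s3}

A Banach algebra $A$ is \emph{essential} if the products $ab$ span a dense subspace. A derivation $D\colon A\to A^*$ is \emph{inner} if $D(a)(b)=\omega([a,b])$ for some $\omega\in A^*$, and \emph{cyclic} if $D(a)(b)=-D(b)(a)$ for all $a,b$. The algebra is \emph{weakly amenable} if all continuous derivations $A\to A^*$ are inner, and \emph{cyclically amenable} if the cyclic ones are. A weakly amenable algebra is cyclically amenable, and it is essential by \cite[Theorem~2.8.63(i)]{D}.

Call a bilinear functional $\psi$ \emph{balanced} if $\psi(ab,c)=\psi(a,bc)$ for all $a,b,c\in A$. Then $A$ has \emph{property $\mathbb{B}$} if every continuous bilinear functional that vanishes on the pairs $(a,b)$ with $ab=0$ is balanced. By \cite{ABEV0}, this holds for $C^*$-algebras, for group algebras (in particular for $\ell^1(\mathbb{Z})$), and for Banach algebras generated by idempotents.

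The device of applying property $\mathbb{B}$ twice is taken from \cite{ABEVJ} and \cite[Lemma~4.1]{ABEV1}. It gives the following identity without an approximate identity.

\begin{lemma}\label{lB}
Let $\varphi\colon A\times A\to\mathbb{C}$ be a continuous bilinear functional satisfying \eqref{Z}. Let $B$ be a Banach algebra with property $\mathbb{B}$, and let $\Phi\colon B\to A$ be a continuous homomorphism such that $\Phi(B)A\Phi(B)$ spans a dense subspace of $A$. Then
\begin{equation}\label{four}
\varphi(vpu,q)-\varphi(vp,uq)-\varphi(pu,qv)+\varphi(p,uqv)=0
\end{equation}
for all $u,v\in\Phi(B)$ and $p,q\in A$.
\end{lemma}

\begin{proof}
Fix $x,y\in A$ and define
\[
\Psi(b,c;d,a)=\varphi\bigl(\Phi(a)x\Phi(b),\Phi(c)y\Phi(d)\bigr)\quad(a,b,c,d\in B).
\]
By \eqref{Z}, this is zero when $bc=0$ and $da=0$. Property $\mathbb{B}$ in the pair $(b,c)$ shows that $\Psi(bs,c;d,a)-\Psi(b,sc;d,a)=0$ for all $b,s,c\in B$ whenever $da=0$. Property $\mathbb{B}$ in the pair $(d,a)$ then gives
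\[
\Psi(bs,c;d,ta)-\Psi(b,sc;d,ta)=\Psi(bs,c;dt,a)-\Psi(b,sc;dt,a)
\]
for all $a,b,c,d,s,t\in B$. This is \eqref{four} for $u=\Phi(s)$, $v=\Phi(t)$, $p=\Phi(a)x\Phi(b)$, and $q=\Phi(c)y\Phi(d)$. Linearity and continuity give the rest.
\end{proof}

An invertible element $u$ is \emph{doubly power-bounded} if $\sup_{n\in\mathbb{Z}}\|u^n\|<\infty$; the use of such elements in zero product problems comes from \cite{ABEV0}. Let $\mathcal{S}(A)$ be the closed subalgebra of $A^\sharp$ generated by
\begin{enumerate}
\item[(a)] the closed ideals of $A$ that are essential Banach algebras with property $\mathbb{B}$,
\item[(b)] the doubly power-bounded elements of $A^\sharp$, and
\item[(c)] the ideal $\mathcal{K}(A)$.
\end{enumerate}
We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be a Banach algebra such that $A^\sharp$ is generated by $\mathcal{S}(A)$ and at most two further elements. Then every continuous bilinear functional $\varphi$ satisfying \eqref{L} also satisfies
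\begin{equation}\label{cyc}
\varphi(ab,c)+\varphi(bc,a)+\varphi(ca,b)=0\quad(a,b,c\in A).
\end{equation}
If, in addition, $A$ is cyclically amenable, then $A$ is zero Lie product determined.
\end{theorem}

\begin{proof}
Extend $\varphi$ to $A^\sharp$ by $\varphi(\mathbf{1},\cdot\,)=\varphi(\,\cdot\,,\mathbf{1})=0$. The extension still satisfies \eqref{L}, so it is skew-symmetric. For $a,b,c\in A^\sharp$, let $T(a,b,c)$ be the left-hand side of \eqref{cyc}. Linearizing $\varphi(a^2,a)=0$ gives
\[
T(a,a,c)=\varphi(a^2,c)+\varphi(a\circ c,a)=0.
\]
Since $T$ is invariant under cyclic permutations, it is alternating. Define $\delta\colon A^\sharp\to(A^\sharp)^*$ by $\delta(a)(c)=\varphi(a,c)$, and define $f$ by \eqref{defect}. Then $f(a,b)(c)=T(a,b,c)$, so $f$ is a skew cocycle. Expanding both sides, we also see that \eqref{four} is equivalent to
\begin{equation}\label{fourT}
T(vp,u,q)=T(p,u,qv).
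\end{equation}
We will show that $N(f)$ contains the three kinds of generators of $\mathcal{S}(A)$.

(a) Let $J$ be a closed ideal that is essential and has property $\mathbb{B}$. Lemma~\ref{lB}, applied to the identity map of $J$, gives \eqref{fourT} for all $u,v,p,q\in J$. Since $T$ is alternating, this means that
\[
T(ab,c,d)=T(a,bc,d)=-T(bc,a,d)\quad(a,b,c,d\in J).
\]
Three applications of this relation yield
\[
T(ab,c,d)=-T(bc,a,d)=T(ca,b,d)=-T(ab,c,d).
\]
As $J$ is essential, $T(J,J,J)=\{0\}$. Now \eqref{f1} says that
\[
2T(ab,c,d)=T(b,c,a\circ d)+T(a,c,b\circ d)+T(a,b,[d,c]).
\]
For $a,b,c\in J$ and $d\in A^\sharp$ the right-hand side is zero, so $T(J,J,A^\sharp)=\{0\}$. The right-hand side is therefore zero for all $a,b\in J$ and $c,d\in A^\sharp$. Hence $J\subseteq N(f)$.

(b) Let $u$ be doubly power-bounded, with $\|u^n\|\le C$ for all $n\in\mathbb{Z}$. There is a continuous unital homomorphism $\ell^1(\mathbb{Z})\to A^\sharp$ whose range contains $u$. By Lemma~\ref{lB}, \eqref{fourT} holds with $v=u$ for all $p,q\in A^\sharp$. In other words, $f(u,up)=u\cdot f(u,p)$. Comparison with \eqref{f3} gives $[u,f(u,p)]=0$. By \eqref{f2} and induction, $f(u^n,p)=nu^{n-1}\cdot f(u,p)$ for $n\ge1$. Therefore
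\[
n\|f(u,p)\|=\|u^{1-n}\cdot f(u^n,p)\|\le C^2\|f\|\|p\|\quad(n\ge1),
\]
and so $u\in N(f)$.

(c) Since $\mathcal{K}(A)=\mathcal{K}(A^\sharp)$, this case is covered by Lemma~\ref{lK}.

As $N(f)$ is a closed subalgebra, it contains $\mathcal{S}(A)$. Lemma~\ref{l2gen} gives $f=0$, which proves \eqref{cyc}. Thus $a\mapsto\varphi(a,\cdot\,)$ is a continuous cyclic derivation from $A$ into $A^*$. If $A$ is cyclically amenable, this derivation is inner, and \eqref{Lform} follows.
\end{proof}

Already the case $J=A$ strengthens \cite[Corollary~2.8]{ABEV2}.

\begin{corollary}\label{cB}
An essential, cyclically amenable Banach algebra with property $\mathbb{B}$ is zero Lie product determined. In particular, so is every weakly amenable Banach algebra with property $\mathbb{B}$.
\end{corollary}

By a \emph{bounded group} in $A$ we mean a bounded subset that is a group under the product of $A$. Its identity may be any idempotent.

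\begin{corollary}\label{cgen}
Let $A$ be a cyclically amenable Banach algebra generated by at most two elements together with a family, possibly empty, of idempotents and bounded groups. Then $A$ is zero Lie product determined.
\end{corollary}

\begin{proof}
If $e$ is an idempotent, then $(\mathbf{1}-2e)^2=\mathbf{1}$, so $e\in\mathcal{S}(A)$. If $g$ belongs to a bounded group with identity $e$, then $g+\mathbf{1}-e$ is doubly power-bounded, so $g\in\mathcal{S}(A)$. Hence Theorem~\ref{main} applies.
\end{proof}

Let $\mathbb{S}_n$ be the free semigroup on $x_1,\dots,x_n$. The case $n=2$ of the next corollary answers \cite[Question~3.5]{ABEV2}. Note that \eqref{Lform} always implies \eqref{cyc}, because $[ab,c]+[bc,a]+[ca,b]=0$.

\begin{corollary}\label{cfree}
The algebra $\ell^1(\mathbb{S}_n)$ is zero Lie product determined if and only if $n\le2$.
\end{corollary}

\begin{proof}
These algebras are cyclically amenable \cite{Gr2}, so Corollary~\ref{cgen} covers $n\le2$. Let $n\ge3$, and write $a_i$ for the homogeneous part of degree $i$ of $a$. Define a functional $\varepsilon$ in degree three by letting $\varepsilon(x_ix_jx_k)$ be the sign of $(i,j,k)$ if this is a permutation of $(1,2,3)$, and $0$ otherwise. The functional
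\[
\varphi(a,b)=\varepsilon(a_2b_1)-\varepsilon(b_2a_1)
\]
is continuous and skew-symmetric.

Suppose that $[a,b]=0$. Then $a_1b_1=b_1a_1$, so $a_1$ and $b_1$ are linearly dependent. To prove $\varphi(a,b)=0$ we may interchange $a$ and $b$ and subtract a multiple of $a$ from $b$. So assume $b_1=0$. The case $a_1=0$ is clear. If $a_1\ne0$, the equality $a_1b_2=b_2a_1$ forces $b_2=a_1c$ with $c$ of degree one, and $\varphi(a,b)=-\varepsilon(a_1ca_1)=0$. Thus \eqref{L} holds. However, the left-hand side of \eqref{cyc} equals $3$ at $(x_1,x_2,x_3)$.
\end{proof}

\begin{example}
If a semigroup $S$ is a union of groups, then $\ell^1(S)$ is weakly amenable \cite{Bl}. By Corollary~\ref{cgen}, it is zero Lie product determined. Such an algebra need not have an approximate identity, as left zero semigroups show.
\end{example}

\begin{remark}
Cyclic amenability cannot be omitted from Corollary~\ref{cB}. The algebra of Hilbert--Schmidt operators on $\ell^2$ is the closed span of its idempotents, so it is essential and has property $\mathbb{B}$. Let $t$ be a projection of infinite rank and corank. Then $\varphi(a,b)=\operatorname{tr}(t[a,b])$ is continuous and satisfies \eqref{L}. If \eqref{Lform} held, with $\omega=\operatorname{tr}(s\,\cdot\,)$ for a Hilbert--Schmidt operator $s$, then $t-s$ would commute with all finite rank operators. It would therefore be a scalar, which is impossible.
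\end{remark}

We turn to two-sided zero products. An essential Banach algebra $A$ is \emph{self-induced} \cite{Gr3} if every continuous balanced bilinear functional has the form $(a,b)\mapsto\tau(ab)$ with $\tau\in A^*$. A bounded left approximate identity $(e_\lambda)$ implies this: given a balanced $\psi$, take for $\tau$ a weak$^*$ cluster point of $\psi(e_\lambda,\cdot\,)$. The same goes for a bounded right approximate identity. The following theorem therefore contains \cite[Theorem~2.7]{ABEV2}, whose proof it follows once the functional $\sigma$ has been found.

\begin{theorem}\label{two}
Let $A$ be a weakly amenable Banach algebra with property $\mathbb{B}$. If $A$ is self-induced, then $A$ is two-sided zero product determined. The converse holds whenever $A$ has a left or a right approximate identity, bounded or not.
\end{theorem}

\begin{proof}
Let $A$ be self-induced and let $\varphi$ satisfy \eqref{Z}. Put
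\[
U(a,b,c)=\varphi(ab,c)-\varphi(b,ca)+\varphi(bc,a).
\]
By Lemma~\ref{lB}, \eqref{four} holds throughout $A$. Taking $(v,p,u,q)$ to be $(x,b,c,a)$ and $(a,b,x,c)$, we get
\[
U(ax,b,c)=U(a,xb,c),\qquad U(a,bx,c)=U(a,b,xc).
\]
The map sending $\tau\in A^*$ to $(a,b)\mapsto\tau(ab)$ is a continuous bijection onto the Banach space of continuous balanced functionals, so its inverse is continuous. The first identity therefore gives a continuous bilinear functional $V$ with $U(a,b,c)=V(ab,c)$. Since $A$ is essential, the second identity shows that $V$ is balanced. Hence $U(a,b,c)=\sigma(abc)$ for some $\sigma\in A^*$.

The symmetric and skew-symmetric parts of $\varphi$ both satisfy \eqref{Z}, so we may treat them separately. If $\varphi$ is symmetric, then
\[
2\varphi(ab,c)=U(a,b,c)+U(c,a,b)=\sigma(ab\circ c),
\]
and by density $2\varphi(a,c)=\sigma(a\circ c)$ for all $a,c\in A$. If $\varphi$ is skew-symmetric, then $U$ is invariant under cyclic permutations, and by density $\sigma(ac)=\sigma(ca)$. The map given by $D(a)(c)=\varphi(a,c)+\sigma(ac)$ is then a continuous derivation, because
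\[
D(ab)(c)-D(a)(bc)-D(b)(ca)=U(a,b,c)-\sigma(bca)=0.
\]
So $\varphi(a,c)+\sigma(ac)=\omega([a,c])$ for some $\omega\in A^*$. Taking skew-symmetric parts, we obtain $\varphi(a,c)=\omega([a,c])$.

For the converse, let $\psi$ be continuous and balanced, and let $ab=0$. Then $\psi(ea,b)=\psi(a,be)=0$ for every $e\in A$, and a one-sided approximate identity gives $\psi(a,b)=0$. By hypothesis there are $\tau_1,\tau_2\in A^*$ with $\psi(a,b)=\tau_1(ab)+\tau_2(ba)$ for all $a,b\in A$. Since $\psi$ is balanced, $\tau_2(cab)=\tau_2(bca)$. As $A$ is essential, $\tau_2$ vanishes on commutators, and $\psi(a,b)=(\tau_1+\tau_2)(ab)$.
\end{proof}

\begin{example}
The algebra $A$ of trace class operators on $\ell^2$ has no bounded left or right approximate identity. It is generated by idempotents, so it has property $\mathbb{B}$. It is biprojective, that is, the product map $A\widehat\otimes A\to A$ has a continuous bimodule right inverse $R$. Hence it is weakly amenable (see \cite[Section~2.8]{D}). It is also self-induced, since a continuous balanced $\psi$, viewed as a functional on $A\widehat\otimes A$, satisfies $\psi(R(ab))=\psi(a\cdot R(b))=\psi(a,b)$. Thus Theorem~\ref{two} applies.
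\end{example}

\section{Amenability and Jordan derivations}\label{s4}

Johnson \cite{J} proved that continuous Jordan derivations from a symmetrically amenable Banach algebra into Banach bimodules are derivations. This covers $L^1(G)$ for amenable $G$. For general $G$, the problem is left open in \cite[Remark~3.3]{ABEV2}, even for the bimodule $L^1(G)^*$. We will use the following criterion.

\begin{proposition}\label{pJ}
Let $A$ be a weakly amenable Banach algebra such that $A/\mathcal{K}(A)$ is commutative. Then every continuous Jordan derivation from $A$ into a Banach $A$-bimodule is a derivation, and $A$ is zero Lie product determined.
\end{proposition}

\begin{proof}
Let $\delta\colon A\to M$ be a continuous Jordan derivation, and define $f$ by \eqref{defect}. All commutators lie in $\mathcal{K}(A)$. By Lemma~\ref{lK}, they annihilate the values of $f$ from the left, and $[c,f(a,b)]=f([a,b],c)=0$. So \eqref{f1} becomes
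\[
f(ab,c)=a\cdot f(b,c)+b\cdot f(a,c).
\]
Fix $c\in A$ and $\mu\in M^*$, and put $D(a)(x)=\mu(x\cdot f(a,c))$. Then
\[
D(ab)(x)=D(b)(xa)+D(a)(xb)=D(b)(xa)+D(a)(bx).
\]
Thus $D\colon A\to A^*$ is a continuous derivation. It is inner, hence cyclic, and so $\mu(f(ab,c))=D(b)(a)+D(a)(b)=0$. Since $A$ is essential, $f=0$.

If $\varphi$ satisfies \eqref{L}, then $a\mapsto\varphi(a,\cdot\,)$ is a Jordan derivation, as observed in \cite[Theorem~3.1]{ABEV2} and seen again at the start of the proof of Theorem~\ref{main}. It is therefore a derivation, and so it is inner.
\end{proof}

\begin{lemma}\label{lrad}
Let $E$ be a complex algebra with $E^{(4)}=\{0\}$. Then all commutators lie in the Jacobson radical of $E$.
\end{lemma}

\begin{proof}
The hypothesis is a multilinear polynomial identity. By Kaplansky's theorem \cite{K}, each primitive quotient of $E$ is a simple algebra of finite dimension over its centre. After extension of scalars it becomes $M_n(F)$, with $F$ a field of characteristic zero, and the identity persists. The Lie algebra $\mathfrak{sl}_n(F)$ is not solvable for $n\ge2$. Hence $n=1$, and every primitive quotient is commutative.
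\end{proof}

\begin{theorem}\label{tG}
For every locally compact group $G$, every continuous Jordan derivation from $L^1(G)$ into a Banach $L^1(G)$-bimodule is a derivation.
\end{theorem}

\begin{proof}
The algebra $L^1(G)$ is weakly amenable \cite[Theorem~5.6.48]{D}. By Proposition~\ref{pJ}, it suffices to show that $Q=L^1(G)/\mathcal{K}(L^1(G))$ is commutative.

Let $(e_\lambda)$ be a bounded approximate identity for $L^1(G)$. Closed ideals of $L^1(G)$ are invariant under convolution by measures. So left convolution defines a contractive unital homomorphism $\pi$ from the measure algebra $M(G)$ into the algebra of bounded operators on $Q$. Let $E$ be the norm closure of its range. Each $\pi(\mu)$ is the strong limit of the bounded net $\pi(\mu*e_\lambda)$, and multiplication is jointly strongly continuous on bounded sets. Since $\pi(L^1(G))^{(4)}=\{0\}$, it follows that $E^{(4)}=\{0\}$.

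Let $u,v$ be the images of two point masses. By Lemma~\ref{lrad},
\[
uvu^{-1}v^{-1}-\mathbf{1}=[u,v]u^{-1}v^{-1}
\]
lies in the radical of $E$, so $uvu^{-1}v^{-1}$ has spectrum $\{1\}$. Being the image of a point mass, it is doubly power-bounded. Gelfand's theorem \cite{Ge} states that a doubly power-bounded element with spectrum $\{1\}$ is the identity. Hence $uv=vu$. Since $\pi(g)q=\int_Gg(s)\pi(\delta_s)q\,ds$ for $g\in L^1(G)$ and $q\in Q$, the algebra $\pi(L^1(G))$ is commutative. Thus $[Q,Q]Q=\{0\}$, and the approximate identity gives $[Q,Q]=\{0\}$.
\end{proof}

A Banach algebra $A$ is \emph{amenable} if all its continuous derivations into dual Banach bimodules are inner. Amenability passes to quotients. It is equivalent to the existence of a bounded net $(m_\alpha)$ in $A\widehat\otimes A$ such that $a\cdot m_\alpha-m_\alpha\cdot a\to0$ for each $a\in A$, and the images $e_\alpha$ of $m_\alpha$ under the product map form an approximate identity (see \cite[Theorem~2.9.65]{D}).

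\begin{lemma}\label{lam}
Let $A$ be an amenable Banach algebra, and let $C$ be the closed ideal generated by its commutators. Then $C$ is essential.
\end{lemma}

\begin{proof}
Passing to $A/\overline{C^2}$, we may assume that $C^2=\{0\}$, and we must prove that $C=\{0\}$. We now have
\begin{equation}\label{comm}
abc=bac,\qquad cab=cba\qquad(a,b\in A,\ c\in C).
\end{equation}
Hence the closed linear span $Y$ of $[A,C]$ is an ideal. The left and right actions of $A$ agree on $C/Y$, and so also on $(C/Y)^{**}$. For $b\in A$, the derivation $a\mapsto[a,b]+Y$ is inner as a map into $(C/Y)^{**}$, and is therefore zero. Thus $Y=C$.

Take $m_\alpha=\sum_ia_i^\alpha\otimes b_i^\alpha$ as above, with $\|m_\alpha\|\le L$, and define
\[
E_\alpha(x)=\sum_ia_i^\alpha xb_i^\alpha,\qquad
F_\alpha(x)=e_\alpha x-E_\alpha(x)=\sum_ia_i^\alpha[b_i^\alpha,x].
\]
Then $F_\alpha(A)\subseteq C$ and $\|F_\alpha\|\le2L$. For $a\in A$ and $c\in C$, \eqref{comm} gives $E_\alpha([a,c])=[a,E_\alpha(c)]\to0$. Since $Y=C$, it follows that $F_\alpha(c)\to c$ for each $c\in C$.

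Define $\Theta_\beta\colon A\widehat\otimes A\to C$ by $\Theta_\beta(a\otimes b)=F_\beta(a)b$, and let $c\in C$. Then $\Theta_\beta(m_\alpha\cdot c)=0$ because $C^2=\{0\}$, while $\lim_\beta\Theta_\beta(c\cdot m_\alpha)=ce_\alpha$. Therefore
\[
\|ce_\alpha\|\le2L\|c\cdot m_\alpha-m_\alpha\cdot c\|.
\]
Taking the limit over $\alpha$ gives $c=0$.
\end{proof}

\begin{theorem}\label{tam}
Let $A$ be a finitely generated amenable Banach algebra. Then $A$ is zero Lie product determined, and every continuous Jordan derivation from $A$ into a Banach $A$-bimodule is a derivation.
\end{theorem}

\begin{proof}
The amenable algebra $Q=A/\mathcal{K}(A)$ has a dense subalgebra $E$ that is finitely generated in the algebraic sense, and $E^{(4)}=\{0\}$. By the Razmyslov--Kemer--Braun theorem \cite{Bra}, a finitely generated algebra over a field that satisfies a polynomial identity has nilpotent Jacobson radical. By Lemma~\ref{lrad}, the commutator ideal of $E$ is nilpotent. So is its closure, which is the closed commutator ideal of $Q$. This ideal is also essential by Lemma~\ref{lam}, and hence is zero. Proposition~\ref{pJ} now applies.
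\end{proof}

\section{A weakly amenable counterexample}\label{s5}

We now show that property $\mathbb{B}$ cannot simply be deleted from Corollary~\ref{cB}, even for weakly amenable unital algebras. The starting point is a Beurling algebra on the unit circle $\mathbb{T}$. Its weight is suggested by the criteria of Gr\o nb\ae k \cite{Gr1} for weak amenability and of Beurling and Domar \cite{Do} for regularity, but we give a direct proof. We write $z$ for the coordinate function on $\mathbb{T}$.

\begin{lemma}\label{lBeur}
There is a submultiplicative weight $\rho\colon\mathbb{Z}\to[1,\infty)$ such that the Banach algebra
\[
B=\Bigl\{g\in C(\mathbb{T}):\|g\|=\sum_{n\in\mathbb{Z}}|\widehat g(n)|\rho(n)<\infty\Bigr\}
\]
is an integral domain and every continuous derivation $B\to B^*$ is zero.
\end{lemma}

\begin{proof}
We choose integers $1=n_1<n_2<\cdots$ recursively. Given $n_k$, let
\[
\Omega_k=\{\zeta\in\mathbb{C}:e^{-1/n_k}<|\zeta|<e^{1/n_k}\}.
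\]
There is $\eta_k>0$ with the following property: if $h$ is holomorphic on $\Omega_k$, $|h|\le1$ there, and $|h|\le\eta_k$ on an arc of $\mathbb{T}$ of length $1/k$, then $|h|\le1/k$ on $\mathbb{T}$. Otherwise, after rotations, Montel's theorem would produce a non-zero holomorphic function on $\Omega_k$ vanishing on an arc. Let $n_{k+1}$ be a multiple of $2n_k$ with $n_{k+1}\ge k/\eta_k$.

Let $\ell(n)$ be the least value of $\sum_j|c_j|$ over all finite representations $n=\sum_jc_jn_j$ with $c_j\in\mathbb{Z}$. Then $\rho=e^{\ell}$ is submultiplicative, and $\rho(\pm n_k)\le e$. If $|n|\le n_{k+1}/2$, then in any such representation $\sum_{j\le k}c_jn_j$ is congruent to $n$ modulo $n_{k+1}$, and so has absolute value at least $|n|$. Hence
\begin{equation}\label{weight}
\rho(n)\ge e^{|n|/n_k}\quad(|n|\le n_{k+1}/2).
\end{equation}

Let $D\colon B\to B^*$ be a continuous derivation. From $nD(z)=z^{1-n}\cdot D(z^n)$ we get $n_k\|D(z)\|\le e^3\|D\|$ for all $k$. So $D(z)=0$, and $D=0$ because the Laurent polynomials are dense.

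To see that $B$ is an integral domain, it suffices to show that a function $g\in B$ vanishing on an open arc is zero. Assume $\|g\|\le1$, and fix a closed subarc $I$ of positive length. With $N=n_{k+1}/2$, consider the Fej\'er mean
\[
h_k(\zeta)=\sum_{|n|<N}\Bigl(1-\frac{|n|}{N}\Bigr)\widehat g(n)\zeta^n.
\]
By \eqref{weight}, $|h_k|\le1$ on $\Omega_k$. The Fej\'er kernel is bounded by $1/(N\sin^2(t/2))$, so $|h_k|\le c/n_{k+1}$ on $I$, with $c$ independent of $k$. For large $k$, the arc $I$ has length at least $1/k$ and $c/n_{k+1}\le\eta_k$. Thus $|h_k|\le1/k$ on $\mathbb{T}$. Since $h_k\to g$ uniformly on $\mathbb{T}$, we conclude that $g=0$.
\end{proof}

\begin{theorem}\label{tex}
There exists a weakly amenable unital Banach algebra, generated by three elements, that is not zero Lie product determined.
\end{theorem}

\begin{proof}
Take $B$ from Lemma~\ref{lBeur}, and let $\lambda\in\mathbb{T}$ not be a root of unity. The formula $(\theta g)(\zeta)=g(\lambda\zeta)$ defines an isometric automorphism of $B$ that fixes only the constants. Let $W$ be the set of the seven words of length at most two in the letters $x,y$. Let $A$ consist of the formal sums $\sum_{w\in W}g_ww$, where $g_w\in B$, with norm $\sum_w\|g_w\|$ and product
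\[
(gv)(hw)=
\begin{cases}
g\,\theta^{|v|}(h)\,vw&\text{if }|v|+|w|\le2,\\
0&\text{otherwise.}
\end{cases}
\]
Then $A=A_0\oplus A_1\oplus A_2$ is a unital Banach algebra graded by word length, $A_0=B$, and
\begin{equation}\label{twist}
az=\lambda^iza\quad(a\in A_i).
\end{equation}

We claim that $z$, $t=z^{-1}+x$, and $y$ generate $A$. Since $zt=\mathbf{1}+zx$ and $tz=\mathbf{1}+\lambda zx$, the subalgebra they generate contains $\mathbf{1}$ and $zx$. It therefore contains $x'=tzx=x+\lambda zx^2$, then $x=x'-\lambda z(x')^2$, and then $z^{-1}$. This proves the claim.

Next we show that $A$ is weakly amenable. Let $D\colon A\to A^*$ be a continuous derivation, and let $a\in A_i$ and $b\in A_j$. Applying $D$ to \eqref{twist} and evaluating at $c\in A$, we get
\[
D(a)(zc)+D(z)(ca)=\lambda^i\bigl(D(z)(ac)+D(a)(cz)\bigr).
\]
For $c=z^{-1}b$ we have $cz=\lambda^jb$ and $\lambda^iac=z^{-1}ab$, so
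\begin{equation}\label{inner}
(1-\lambda^{i+j})D(a)(b)=D(z)(z^{-1}[a,b]).
\end{equation}
Define $\omega\in A^*$ by $\omega=0$ on $A_0$ and
\[
\omega(c)=(1-\lambda^n)^{-1}D(z)(z^{-1}c)\quad(c\in A_n,\ n=1,2).
\]
If $i+j\ge1$, then \eqref{inner} gives $D(a)(b)=\omega([a,b])$, both sides being zero when $i+j\ge3$. If $i=j=0$, both sides are zero by Lemma~\ref{lBeur}. Hence $D$ is inner.

Finally, for $a,b\in A$ with homogeneous parts $a_i,b_i$, write $a_1=px+qy$ and $b_1=rx+sy$, where $p,q,r,s\in B$. Define a continuous bilinear functional by
\[
\varphi(a,b)=(ps-qr)(1).
\]
Suppose that $[a,b]=0$. We show that $(p,q)$ and $(r,s)$ are linearly dependent over the field of fractions of $B$. In degree one we have
\[
(a_0-\theta a_0)(r,s)=(b_0-\theta b_0)(p,q),
\]
which is a non-trivial relation unless $a_0$ and $b_0$ are both constant. In that case, the part of degree two gives $a_1b_1=b_1a_1$, that is,
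\[
\theta(r)(p,q)=\theta(p)(r,s),\qquad\theta(s)(p,q)=\theta(q)(r,s).
\]
Either $(r,s)=(0,0)$ or one of these relations is non-trivial. So $ps-qr=0$ in all cases, and $\varphi$ satisfies \eqref{L}. On the other hand,
\[
\varphi(zx,y)+\varphi(xy,z)+\varphi(yz,x)=1+0-\lambda\ne0.
\]
Thus \eqref{cyc} fails, and $\varphi$ is not of the form \eqref{Lform}.
\end{proof}

By Theorem~\ref{tam}, this algebra is not amenable. We have not been able to settle the following.

\begin{question}
Does Theorem~\ref{tam} remain true without the assumption that $A$ is finitely generated?
\end{question}

\end{document}
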